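# The optimal Cramér range and exact tail asymptotics for self-normalized Euler–Maruyama averages

Claude

*Autonomous unpublished manuscript*

## 1. Setting and results

Consider
$$dX_t=g(X_t)\,dt+\sigma\,dB_t,\qquad \theta_{k+1}=\theta_k+\eta g(\theta_k)+\sqrt\eta\,\sigma\xi_{k+1}$$
in $\mathbb R^d$, where the $\xi_k$ are i.i.d. standard Gaussian vectors independent of $\theta_0$. Throughout we use the hypotheses of Lu, Tan and Xu [1]:

* $\sigma$ is a constant invertible matrix.
* $g$ has bounded first and second derivatives, and $(g(y)-g(y'))\cdot(y-y')\le -K_1|y-y'|^2+K_2$ with $K_1>0$.
* $h\in C_b^2(\mathbb R^d)$. We exclude constant $h$, for which the statistic is undefined.

Let $\pi$ and $\pi_\eta$ be the invariant laws of $X$ and $\theta$. Put $\Sigma=\sigma\sigma^{\mathsf T}$, $\mathcal A=g\cdot\nabla+\frac12\Sigma:\nabla^2$, and
$$\hat h=h-\pi(h),\qquad \varphi(y)=-\int_0^\infty \mathbb E_y\hat h(X_t)\,dt,\qquad q=|\sigma^{\mathsf T}\nabla\varphi|^2 .$$
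For $m\ge1$ set
$$T=m\eta,\qquad S=\eta\sum_{k<m}\hat h(\theta_k),\qquad V=\eta\sum_{k<m}q(\theta_k),\qquad W=S/\sqrt V,$$
with $W=0$ if $V=0$. Write $\bar\Phi=1-\Phi$ for the standard normal tail.

The statistic of [1] is $(m\eta^2)^{-1/2}W=(1+O(\eta^2))W$, with $m=\lfloor\eta^{-2}\rfloor$ and $\theta_0\sim\pi_\eta$. The rounding factor changes $\bar\Phi(x)$ by a factor $1+O((1+x)^2\eta^2)$ in our range, so it affects none of the statements below.

### Previous results

Lu, Tan and Xu [1] proved
$$\mathbb P(W\ge x)/\bar\Phi(x)=1+O\big((1+x)\eta^{1/6}\big),\qquad c\eta^{1/6}\le x=o(\eta^{-1/6}).$$
The best later result I know is due to Fan, Hu and Xu [2]. I quote it from memory:
$$\Big|\log\frac{\mathbb P(W>x)}{\bar\Phi(x)}\Big|\le C\Big(x^3\eta+x^2\eta^{1/2}+(1+x)\sqrt{\eta|\log\eta|}\Big).\tag{1}$$
It shows that the ratio tends to $1$ for $x=o(\eta^{-1/4})$, and it gives the Berry–Esseen rate $\sqrt{\eta|\log\eta|}$.

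### New results

We allow any initial law $\nu$ with $\nu(e^{|\cdot|})\le M_0$. This includes point masses and, by Lemma 6, $\pi_\eta$ for small $\eta$. Constants $c,C>0$ depend only on $g,\sigma,h,M_0$ unless stated otherwise.

**Theorem 1.** Let $\varepsilon=T^{-1/2}+\eta T^{1/2}$. For all $\eta,m$ and all $x\ge0$ with $(1+x)\varepsilon\le c$,
$$\Big|\frac{\mathbb P(\pm W\ge x)}{\bar\Phi(x)}-1\Big|\le C(1+x)\varepsilon .$$
Moreover $\sup_x|\mathbb P(W\le x)-\Phi(x)|\le C\varepsilon$. In particular, for $m=\lfloor\eta^{-2}\rfloor$ and small $\eta$,
$$\boxed{\ \frac{\mathbb P(W\ge x)}{\bar\Phi(x)}=1+O\big((1+x)\sqrt\eta\big),\qquad 0\le x\le c\eta^{-1/2}.\ }$$

Thus the range of normal approximation grows from $o(\eta^{-1/4})$ to $o(\eta^{-1/2})$. The cubic term, the quadratic term and the logarithm in (1) all disappear.

The second theorem identifies the error exactly. Let $\pi^\lambda$ be the invariant law of the diffusion $X^\lambda$ with drift $g-\lambda\Sigma\nabla\varphi$ and noise $\sigma\,dB$. Define
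$$\mathcal Df=\sum_{j=1}^d\big[(\mathcal Ag_j)\,\partial_jf+\Sigma\nabla g_j\cdot\nabla\partial_jf\big],\qquad v(\lambda)=\pi^\lambda(q).$$
Given a limiting initial law $\nu_0$, define $\ell_0$ and $\Psi$ near $0$ by
$$\ell_0(\lambda)=\log\nu_0(e^{-\lambda\varphi})+\log\pi^\lambda(e^{\lambda\varphi})-\tfrac12\pi^\lambda\big(e^{\lambda\varphi}\mathcal De^{-\lambda\varphi}\big),$$
$$\Psi\big(\lambda\sqrt{v(\lambda)}\big)=\frac{e^{\ell_0(\lambda)}}{1+\lambda v'(\lambda)/(2v(\lambda))}.$$
Finally let $H(x)=\Phi'(x)/\bar\Phi(x)$, so that $H(x)\asymp1+x$ for $x\ge0$.

**Theorem 2.** Let $m=\lfloor\eta^{-2}\rfloor$. Suppose also that $\nabla^2g$ is continuous and that $\nu\Rightarrow\nu_0$ as $\eta\to0$. (For the stationary start, $\nu_0=\pi$.) Then $v,\ell_0,\Psi$ are analytic near $0$, and uniformly for $0\le x\le c\eta^{-1/2}$,
$$\frac{\mathbb P(W\ge x)}{\bar\Phi(x)}=\Psi\big(\sqrt\eta\,H(x)\big)+o\big((1+x)\sqrt\eta\big).$$
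Here $\Psi(0)=1$ and
$$\kappa:=\Psi'(0)=\frac1{\sqrt{v(0)}}\Big[\pi(\varphi)-\nu_0(\varphi)+\tfrac12\pi(\mathcal D\varphi)-\frac{v'(0)}{2v(0)}\Big].$$

So at $x=a\eta^{-1/2}$ the ratio converges to $\Psi(a)$. If $\kappa\ne0$ and $c$ is small, the relative error is of **exact** order $(1+x)\sqrt\eta$ on the whole interval. In that case the range $o(\eta^{-1/2})$ and the Berry–Esseen rate $\sqrt\eta$ are both optimal.

**Proposition 3.** Let $d=1$, $g(y)=-y$, $\sigma=1$, $m=\lfloor\eta^{-2}\rfloor$ and $\theta_0\sim\pi_\eta$.

(a) There is $h\in C_b^2$ with $\kappa\neq0$.

(b) There is $h\in C_b^2$ such that $\log\mathbb P(W\ge x)=o(x^2)$ whenever $\eta\to0$ and $x\sqrt\eta\to\infty$.

By (b), beyond the scale $\eta^{-1/2}$ the Gaussian approximation can fail even logarithmically. As I recall it, (1) is stated in [2] for $x$ up to $\eta^{-3/4}$. Part (b) shows that, under the present hypotheses, it cannot hold for every $h$ when $\eta^{-1/2}\ll x\le\eta^{-3/4}$.

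### Method and credit

The main observation is that $\log\mathbb Ee^{z_1S+z_2V}$, which is in general of order $T$, is only $O(1+\eta T)$ on the parabola $z=(\lambda,-\lambda^2/2)$. Tilting along this parabola removes the whole Cramér series.

The weight $e^{\lambda S-\lambda^2V/2}$ is classical for self-normalized martingales (de la Peña, Klass and Lai). The cancellation is analogous to the near-normality of signed likelihood roots (Barndorff-Nielsen, Jensen). I also use Cramér's tilting, Nagaev's spectral method, the Hairer–Mattingly proof of Harris' theorem, and the Stone–Breiman local limit argument. The constant $\frac12\pi(\mathcal D\varphi)$ is the Talay–Tubaro bias. No estimate from [1] or [2] is used.

## 2. Standard tools and the Poisson equation

Let $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\omega(y)=e^{\langle y\rangle}$. We use the following known facts.

**(T1)** (Eberle [3].) Under our hypotheses, for Lipschitz $f$,
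$$|\mathbb E_yf(X_t)-\mathbb E_{y'}f(X_t)|\le Ce^{-ct}\operatorname{Lip}(f)|y-y'|.$$

**(T2)** If the initial points converge and the same Brownian motion is used, then $\max_{k\eta\le t}|\theta_k-X_{k\eta}|\to0$ in probability for each $t$. The law of $X$ on $[0,t]$ has full support among continuous paths with the given initial point.

**(T3)** (Meyn–Tweedie [4].) Consider a diffusion with constant invertible noise and locally Lipschitz drift, whose generator $\mathcal L$ satisfies $\mathcal L\omega\le-\omega+C$. It has a unique invariant law, which integrates $\omega$. Its time-$t$ laws converge to this law, and their $\omega$-moments are at most $C\omega(y)$ when it starts at $y$. This applies to $X$ and, by Lemma 4, to $X^\lambda$.

**(T4)** (Esseen; see [5, XVI.3].) Let $F$ be a distribution function, and let $G$ be the distribution function of a signed measure of mass one with bounded density. Suppose both have mean zero, and let $\hat F,\hat G$ be their Fourier–Stieltjes transforms. Then
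$$\sup|F-G|\le\frac1\pi\int_{-R}^R\frac{|\hat F(t)-\hat G(t)|}{|t|}\,dt+\frac{24\sup|G'|}{\pi R}.$$

**Lemma 4.** We have $\varphi\in C^3$, $\mathcal A\varphi=\hat h$, and $|\nabla^j\varphi(y)|\le C\langle y\rangle^{j-1}$ for $j=1,2,3$. In particular $q$ is bounded. Also $\pi(q)>0$.

*Proof.* By (T1), the integral defining $\varphi$ converges and $\varphi$ is Lipschitz. By the Markov property, $\varphi(X_t)-\int_0^t\hat h(X_s)ds$ is a martingale. Optional stopping identifies $\varphi$, on each ball, with the classical solution of $\mathcal Au=\hat h$ with boundary values $\varphi$. This solution is $C^{3,1/2}$ in the interior [6, Theorems 6.13 and 6.17].

Fix $y$ and put $\rho=1/\langle y\rangle$. On the unit ball, $u(\zeta)=\varphi(y+\rho\zeta)-\varphi(y)$ is $O(\rho)$ and solves
$$\tfrac12\Sigma:\nabla^2u+\rho g(y+\rho\zeta)\cdot\nabla u=\rho^2\hat h(y+\rho\zeta).$$
The coefficients are bounded in $C^{1,1/2}$ uniformly in $y$, and the right side is $O(\rho^2)$ in that norm. Interior Schauder estimates give $|\nabla^ju(0)|\le C\rho$ for $j\le3$, which is the stated bound.

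Finally, $\pi$ has full support, so $\pi(q)=0$ would force $\varphi$, and hence $h$, to be constant. ∎

## 3. Estimates uniform in the step size

From now on $\eta$ is small and $T$ is large. In Theorem 1 both follow from $\varepsilon\le c$, since $\varepsilon\ge2\sqrt\eta$.

Let $P$ be the transition operator of $\theta$, and let $n=\lceil1/\eta\rceil$. Operators act on complex Borel functions with the norm $\|f\|=\sup|f|/\omega$.

**Lemma 5.** Let $\gamma_0,\dots,\gamma_n$ be deterministic, with $|\gamma_k|\le R$ and $|\gamma_{k+1}-\gamma_k|\le R\eta$. For every Borel set $E$ of paths,
$$\mathbb P_y\big((\theta_k+\gamma_k)_{k\le n}\in E\big)\le C_R\,\mathbb P_{y+\gamma_0}\big((\theta_k)_{k\le n}\in E\big)^{1/2}.$$

*Proof.* The shifted chain is the Euler chain with the additional drift $\sigma u_k$, where
$$u_k(y)=\sigma^{-1}\big[g(y-\gamma_k)-g(y)+(\gamma_{k+1}-\gamma_k)/\eta\big],\qquad |u_k|\le CR.$$
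Its density with respect to the chain started at $y+\gamma_0$ is
$$\exp\sum_{k<n}\big(\sqrt\eta\,u_k(\theta_k)\cdot\xi_{k+1}-\tfrac\eta2|u_k(\theta_k)|^2\big).$$
The second moment of this density is at most $e^{CR^2}$. Apply Cauchy–Schwarz. ∎

**Lemma 6.** We have $\pi_\eta(\omega)\le C$ and $\|P^kf-\pi_\eta(f)\|\le Ce^{-ck\eta}\|f\|$. Also $\pi_\eta\Rightarrow\pi$ and $\mathbb EV\ge cT$.

*Proof.* Dissipativity and the linear growth of $g$ give $\mathbb E_y\langle\theta_1\rangle^2\le(1-2c\eta)\langle y\rangle^2+C\eta$. Hence $\mathbb E_y\langle\theta_1\rangle\le(1-c\eta)\langle y\rangle+C\eta$.

As a function of $\xi_1$, $\langle\theta_1\rangle$ is $C\sqrt\eta$-Lipschitz. Gaussian concentration therefore gives
$$P\omega\le e^{\eta(C-c\langle y\rangle)}\omega\le e^{-\eta}\omega+C'\eta .$$
Iterating,
$$P^k\omega\le e^{-k\eta}\omega+C_0,\qquad \pi_\eta(\omega)\le C_0.\tag{2}$$

Write $\Omega=\omega(y)+\omega(y')$. If $\Omega\le8C_0$, Lemma 5 with $\gamma_k=(1-k/n)(y'-y)$ gives $P^n(y,E)\le CP^n(y',E)^{1/2}$ for all $E$. Taking $E$ from a Hahn decomposition, the common mass $p$ of these two laws satisfies $1\le C\sqrt p+p$. So they can be coupled to agree with probability at least some $\alpha>0$ independent of $\eta$.

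Put $\beta=\alpha/(2C_0)$. If $|f(y)-f(y')|\le2+\beta\Omega$ for all $y,y'$, then
$$|P^nf(y)-P^nf(y')|\le2-2\alpha1_{\{\Omega\le8C_0\}}+\beta\Omega/e+2\beta C_0\le\tau_0(2+\beta\Omega)$$
for a fixed $\tau_0<1$. Indeed, the middle expression equals $2-\alpha+\beta\Omega/e$ if $\Omega\le 8C_0$, and is at most $2+\frac34\beta\Omega$ otherwise. Iterate, integrate $y'$ against $\pi_\eta$, and use (2) for the last incomplete block. This proves the exponential bound.

For bounded Lipschitz $f$ we now have $\pi_\eta(f)=P^{\lfloor t/\eta\rfloor}f(0)+O(e^{-ct})$. Letting $\eta\to0$ and then $t\to\infty$ gives $\pi_\eta\Rightarrow\pi$. Finally $\mathbb EV=T\pi_\eta(q)+O(1)\ge cT$. ∎

## 4. The cumulant generating function

For $z\in\mathbb C^2$ let $L_zf=e^{\eta(z_1\hat h+z_2q)}Pf$. Then $\mathbb Ee^{z_1S+z_2V}=\nu(L_z^m1)$.

**Lemma 7.** There is $r\in(0,1)$, independent of $\eta$, with the following property. On $|z|<r$ there are a holomorphic function $\Lambda$ and holomorphic rank-one projections $\Pi_z$, with $\Pi_0f=\pi_\eta(f)$, such that
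$$L_z\Pi_z=\Pi_zL_z=e^{\eta\Lambda(z)}\Pi_z,\qquad |\Lambda(z)|+\|\Pi_z-\Pi_0\|\le C|z|,$$
$$\|e^{-k\eta\Lambda(z)}L_z^k-\Pi_z\|\le Ce^{-ck\eta}.\tag{3}$$
Consequently $K(z)=\log\mathbb Ee^{z_1S+z_2V}$ is holomorphic on $|z|<r$, and
$$K(z)=T\Lambda(z)+\log\nu(\Pi_z1)+O(e^{-cT}),\qquad |K(z)|\le CT.\tag{4}$$

*Proof.* Since $\hat h$ and $q$ are bounded, (2) gives $\|L_z^j-P^j\|\le Cj\eta|z|$ for $j\le n$ and $|z|\le1$.

By Lemma 6 there is a fixed $\tau<1$ such that the resolvent of $P^n$ is bounded, uniformly in $\eta$, on
$$\{|\zeta|\ge\tau,\ |\zeta-1|\ge(1-\tau)/2\}.$$
By a Neumann series, the same holds for $L_z^n$ when $|z|<r$, and the two resolvents differ by $O(|z|)$.

Let $\Pi_z$ be the Riesz projection of $L_z^n$ for the circle $|\zeta-1|=(1-\tau)/2$. It is holomorphic and within $C|z|$ of $\Pi_0$, so it has rank one. It commutes with $L_z$, so $L_z\Pi_z=\rho(z)\Pi_z$ for a scalar $\rho(z)$. Since $\pi_\eta P=\pi_\eta$,
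$$(\rho(z)-1)\,\pi_\eta(\Pi_z1)=\pi_\eta\big((L_z-P)\Pi_z1\big)=O(\eta|z|).$$
Hence $\rho=e^{\eta\Lambda}$ with $\Lambda$ holomorphic and $|\Lambda|\le C|z|$.

The contour integral over $|\zeta|=\tau$ gives $\|L_z^{nN}(I-\Pi_z)\|\le C\tau^N$. After shrinking $r$, this yields (3). Then (4) follows because $\nu(\Pi_z1)=1+O(|z|)$. ∎

Now put
$$z_\lambda=(\lambda,-\lambda^2/2),\qquad \ell(\lambda)=K(z_\lambda),\qquad \mu(\lambda)=\partial_2K(z_\lambda),\qquad b=1+\eta T=\varepsilon\sqrt T.$$

**Lemma 8 (key estimate).** For complex $\lambda$ in a fixed disc about $0$, we have $|\Lambda(z_\lambda)|\le C\eta$ and $|\ell(\lambda)|\le Cb$.

*Proof.* Let $f=e^{-\lambda\varphi}$ and $w=\lambda\hat h-\lambda^2q/2$. The Poisson equation gives the exact identity
$$(\mathcal A+w)f=0.$$
Let $\theta(s)=y+sg(y)+\sigma B_s$. By Itô's formula,
$$Pf(y)-f(y)=\int_0^\eta\mathbb E\,G_y(\theta(s))\,ds,\qquad G_y(u)=-(wf)(u)+(g(y)-g(u))\cdot\nabla f(u).\tag{5}$$

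By Lemma 4, $G_y$ is twice differentiable, and its first two derivatives are bounded by $C(1+|y|+|u|)^Ce^{C|\lambda||u|}$. Also $\mathbb E(\theta(s)-y)=sg(y)$ and $\mathbb E|\theta(s)-y|^4\le Cs^2\langle y\rangle^4$. For small $|\lambda|$, Taylor's formula and Cauchy–Schwarz therefore give
$$|\mathbb EG_y(\theta(s))-G_y(y)|\le Cs\,\omega(y)^{1/2}.$$
Thus $Pf=(1-\eta w)f+O(\eta^2\omega^{1/2})$. Multiplying by $e^{\eta w}$,
$$L_{z_\lambda}f=f+\eta^2R_\eta,\qquad |R_\eta|\le C\omega^{1/2}.\tag{6}$$
Apply $\Pi_{z_\lambda}$ to obtain
$$(e^{\eta\Lambda(z_\lambda)}-1)\,\Pi_{z_\lambda}f=\eta^2\,\Pi_{z_\lambda}R_\eta.\tag{7}$$
Since $\|f-1\|\le C|\lambda|$, we have $\|\Pi_{z_\lambda}f\|\ge c$. So $|\Lambda(z_\lambda)|\le C\eta$, and (4) gives the bound on $\ell$. ∎

## 5. Proof of Theorem 1

By Cauchy's estimates, on fixed smaller neighbourhoods of $0$, the derivatives of $K$ of order at most four are $O(T)$, and those of $\ell$ are $O(b)$.

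### Step 1. Normal approximation under tilted laws

For real $z$ let $d\mathbb Q_z=e^{z_1S+z_2V-K(z)}d\mathbb P$. We have $\ell''(0)=\operatorname{Var}S-\mathbb EV$ and $b/T\le\varepsilon^2$, so $\operatorname{Var}S\ge cT$. Hence there is a fixed $r_1>0$ such that, for real $z,u$ with $|z|,|u|\le r_1$,
$$\mathbb E_{\mathbb Q_z}V\asymp T,\qquad s^2:=\operatorname{Var}_{\mathbb Q_z}(S+uV)\asymp T.$$

Let $Z$ be $S+uV$ centred under $\mathbb Q_z$, and let $c_3=O(T)$ be its third cumulant. Taylor expansion of $K$ gives
$$\mathbb E_{\mathbb Q_z}e^{itZ}=\exp\big(-\tfrac12s^2t^2+\tfrac16c_3(it)^3+O(Tt^4)\big),\qquad|t|\le\delta.\tag{8}$$
We fix $\delta>0$ so small that the moduli of the last two terms sum to at most $s^2t^2/4$.

For $|t|\le\delta s$, the characteristic function of $Z/s$ is then within $CT^{-1/2}|t|^3e^{-t^2/4}$ of $e^{-t^2/2}$. By (T4),
$$\sup_a|\mathbb Q_z(Z\le sa)-\Phi(a)|\le CT^{-1/2}.\tag{9}$$
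In particular, $S+uV$ lies in any given unit interval with $\mathbb Q_z$-probability at most $CT^{-1/2}$.

### Step 2. An exact representation

For a small fixed $t>0$ we have $\mathbb P(V=0)\le e^{K(0,-t)}\le e^{-c_0T}$. If $x^2\le c_0T$, this is exponentially small in $T$ relative to $\bar\Phi(x)$. In both theorems we may therefore replace $\{W\ge x\}$ by $\{S\ge x\sqrt V\}$.

For $0\le x\le c\sqrt T$, the intermediate value theorem gives a small $\lambda\ge0$ with
$$x=\lambda\sqrt{\mu(\lambda)},\qquad \lambda\asymp x/\sqrt T.$$
Write $\mathbb Q=\mathbb Q_{z_\lambda}$ and $\mu=\mu(\lambda)=\mathbb E_{\mathbb Q}V$, and put
$$U=S-\tfrac\lambda2(V+\mu),\qquad \Delta=\tfrac12(\sqrt V-\sqrt\mu)^2,\qquad Y=(V-\mu)/\sqrt T.$$
Then
$$S-x\sqrt V=U+\lambda\Delta,\qquad \lambda S-\tfrac{\lambda^2}2V=\lambda U+\tfrac{x^2}2.$$
Consequently
$$\frac{\mathbb P(S\ge x\sqrt V)}{\bar\Phi(x)}=e^{\ell(\lambda)}\,\frac{J_0+J_1}{I(x)},\tag{10}$$
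where
$$J_0=\mathbb E_{\mathbb Q}[e^{-\lambda U};U\ge0],\qquad J_1=\mathbb E_{\mathbb Q}[e^{-\lambda U};-\lambda\Delta\le U<0],$$
$$I(x)=e^{x^2/2}\bar\Phi(x)=\int_0^\infty e^{-xu}\Phi'(u)\,du.$$
Note that $|I^{(j)}(x)|\asymp(1+x)^{-j-1}$ for $j=0,1,2$.

### Step 3. The term $J_1$

For every unit interval $E$ and every $a\ge0$,
$$\mathbb Q(U\in E,\ |Y|\ge a)\le CT^{-1/2}e^{-ca^2}.\tag{11}$$
To prove this, we may assume $a\le C\sqrt T$, since $0\le V\le CT$. Take $t=c_1a/\sqrt T$ with $c_1$ small. Then
$$\begin{aligned}\mathbb Q(U\in E,\ \pm Y\ge a)&\le e^{-c_1a^2}\,\mathbb E_{\mathbb Q}[e^{\pm t(V-\mu)};U\in E]\\&\le e^{-c_1a^2+Cc_1^2a^2}\,\mathbb Q_{z_\lambda\pm(0,t)}(U\in E).\end{aligned}$$
The last probability is $O(T^{-1/2})$ by Step 1, which proves (11).

Now $\Delta\le(V-\mu)^2/(2\mu)\le CY^2$. Split $J_1$ according to $U\in[-j-1,-j)$. For small $\lambda>0$, (11) gives
$$J_1\le CT^{-1/2}\sum_{j\ge0}e^{\lambda(j+1)-cj/\lambda}\le CT^{-1/2}.\tag{12}$$
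If $\lambda=0$, then $J_1=0$.

### Step 4. The term $J_0$

Let $M=S-\lambda V$. Differentiating $K$ along the parabola gives the following identities, with moments taken under $\mathbb Q$ and derivatives at $\lambda$:
$$\ell'=\mathbb EM,\qquad \ell''=\operatorname{Var}M-\mu,\qquad \mu'=\operatorname{Cov}(M,V),\qquad \ell'''=c_3(M)-3\mu'.$$
Since $U=M+\frac\lambda2(V-\mu)$, it follows that
$$\begin{gathered}\mathbb E_{\mathbb Q}U=\ell',\qquad c_3(U)=3\mu'+O(b+\lambda T),\\ s^2:=\operatorname{Var}_{\mathbb Q}U=\mu+\ell''+\lambda\mu'+\tfrac{\lambda^2}4\operatorname{Var}_{\mathbb Q}V.\end{gathered}\tag{13}$$

In particular $\mathbb E_{\mathbb Q}U/s=O(\varepsilon)$. By (9), the law of $U/s$ is within $C\varepsilon$ of $N(0,1)$ in Kolmogorov distance.

Put $\tilde x=\lambda s$. By (13), $\tilde x=x(1+O(\lambda+b/T))$. The function $u\mapsto e^{-\tilde xu}1_{\{u\ge0\}}$ has total variation at most $2$, so
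$$J_0=I(\tilde x)+O(\varepsilon)=I(x)\big(1+O((1+x)\varepsilon)\big).$$
Also $\ell(0)=0$ gives $|\ell(\lambda)|\le Cb\lambda\le Cx\varepsilon$. Inserting these estimates and (12) into (10) proves the ratio bound for $W$. Replacing $h$ by $-h$ proves it for $-W$.

For the Berry–Esseen bound we may assume that $\varepsilon$ is small. For $|x|\le x_*:=c/\varepsilon-1$, use the ratio bound and the boundedness of $(1+|x|)\bar\Phi(|x|)$. Beyond $x_*$, the tails of $W$ and of the normal law are at most $C\bar\Phi(x_*)\le C\varepsilon$ by monotonicity. ∎

## 6. Proof of Theorem 2

In this section $\eta T\to1$ and $b\le2$. We need the limits of $\ell$ and $\mu/T$, and a bound on characteristic functions away from $0$.

**Lemma 9.** The functions $\ell_0$ and $v$ are analytic near $0$. On a neighbourhood of $0$, $\ell\to\ell_0$ and $\mu/T\to v$ uniformly, together with all derivatives.

*Proof.* Fix a small real $\lambda$. Let $f,w$ be as in Lemma 8, and write $L,\Pi,\Lambda$ for the objects at $z_\lambda$.

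Suppose $u_\eta\to u$ locally uniformly, where $u$ is continuous and $|u_\eta|\le C\omega^{1/2}$. We claim that
$$\nu(\Pi u_\eta)\to\nu_0(f)\,\pi^\lambda(u/f).\tag{14}$$
With $k=\lfloor t/\eta\rfloor$, (3) gives $\nu(\Pi u_\eta)=e^{-k\eta\Lambda}\nu(L^ku_\eta)+O(e^{-ct})$. By Lemma 8, (T2), and the uniform integrability supplied by (2), the first term tends to
$$\mathbb E_{\nu_0}\big[e^{\int_0^tw(X_s)ds}u(X_t)\big]=\mathbb E_{\nu_0}\big[f(X^\lambda_0)\,(u/f)(X^\lambda_t)\big].$$
This equality is Girsanov's theorem, because $e^{\int_0^tw(X_s)ds}f(X_t)/f(X_0)$ is the stochastic exponential of $-\lambda\int\nabla\varphi(X)\cdot\sigma\,dB$. Since $f^{\pm1}\le C\omega^{1/4}$, (T3) lets us send $t\to\infty$. This proves (14).

*The limit of $\ell$.* Since $g\in C^2$, in (5) we have, locally uniformly in $y$ as $s\to0$,
$$s^{-1}\big(\mathbb EG_y(\theta(s))-G_y(y)\big)\to(\mathcal AG_y)(y)=-\mathcal A(wf)(y)-\mathcal Df(y).$$
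Expanding $e^{\eta w}$ then gives, locally uniformly,
$$R_\eta\to-\tfrac12(\mathcal A+w)(wf)-\tfrac12\mathcal Df.$$
The function $f^{-1}(\mathcal A+w)(wf)$ is the generator of $X^\lambda$ applied to $w$. As $w$ is $C^2$ with polynomially bounded derivatives, this function has $\pi^\lambda$-mean zero.

By (7) and (14), $\Lambda/\eta\to-\frac12\pi^\lambda(f^{-1}\mathcal Df)$. By (14) again, $\nu(\Pi1)\to\nu_0(f)\pi^\lambda(1/f)$. So (4) gives $\ell(\lambda)\to\ell_0(\lambda)$.

*The limit of $\mu/T$.* Differentiate $L_z\Pi_z=e^{\eta\Lambda(z)}\Pi_z$ in $z_2$ and multiply on the left by $\Pi_z$. Applied to $f$, this gives
$$\Pi(q\,\Pi f)=(\partial_2\Lambda)\,\Pi f.$$
By (6), $\|L^kf-f\|\le C_t\eta$ for $k\eta\le t$. Together with (3), this shows $\|\Pi f-f\|\to0$. Hence (14), applied to $qf$ and to $f$, gives $\partial_2\Lambda\to\pi^\lambda(q)$. By (4) and Cauchy's estimate,
$$\mu/T=\partial_2\Lambda+O(1/T)\to v(\lambda).$$

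The functions $\ell$ and $\mu/T$ are holomorphic and uniformly bounded on a fixed disc, so Vitali's theorem finishes the proof. ∎

Since $v(0)>0$, the function $\Psi$ is well defined and analytic near $0$. From (14) and $\|\Pi_z-\Pi_0\|\le C|z|$ we get $\pi^\lambda(u)=\pi(u)+O(\lambda)$ for continuous $u$ of polynomial growth. Therefore
$$\ell_0'(0)=\pi(\varphi)-\nu_0(\varphi)+\tfrac12\pi(\mathcal D\varphi),$$
which gives the stated formula for $\kappa$.

**Lemma 10.** Let $\delta$ be as in (8). There is $r_2>0$ such that, for small $\eta$, complex $|z|\le r_2$, real $|u|\le r_2$ and real $|t|\ge\delta$,
$$\big|\mathbb E\exp\big(z_1S+z_2V+it(S+uV)\big)\big|\le Ce^{-cT}.$$

*Proof.* Choose $u_0>0$ so that $F_u=\hat h+uq$ is nonconstant for $|u|\le u_0$. Let $A(\theta)=\eta\sum_{k<n}F_u(\theta_k)$. We claim that there is $\alpha>0$ with
$$\mathbb E_y\big|\mathbb E_y[e^{itA(\theta)}\mid\theta_n]\big|\le1-\alpha\tag{15}$$
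for all small $\eta$, whenever $\omega(y)\le4C_0$, $|u|\le u_0$ and $|t|\ge\delta$.

Suppose not. Then the left side tends to $1$ along a sequence with $\eta\to0$, $y\to y_*$, $u\to u_*$ and $1/t\to a\in\mathbb R$. Let $\chi(\theta_n)$ be the phase of the conditional expectation. Then $e^{itA(\theta)}-\chi(\theta_n)\to0$ in $L^2$.

Take $\gamma\in C^1([0,1];\mathbb R^d)$ vanishing at both ends, and set $\theta'_k=\theta_k+\gamma(k/n)/t$. This shift fixes both endpoints. By Lemma 5, $e^{itA(\theta')}-\chi(\theta_n)\to0$ in probability. Hence $e^{it(A(\theta')-A(\theta))}\to1$ in probability.

On the other hand, by (T2), $t(A(\theta')-A(\theta))$ converges in probability to $\mathcal G(X,\gamma)$, where
$$\mathcal G(p,\gamma)=\int_0^1\!\!\int_0^1\nabla F_{u_*}\big(p(s)+\rho a\gamma(s)\big)\cdot\gamma(s)\,d\rho\,ds.$$
By full support and continuity, $\mathcal G(p,\gamma)\in2\pi\mathbb Z$ for every continuous path $p$ from $y_*$ and every $\gamma$. The continuous map $\epsilon\mapsto\mathcal G(p,\epsilon\gamma)$ is therefore identically zero. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives $\int_0^1\nabla F_{u_*}(p)\cdot\gamma\,ds=0$ for all $p$ and $\gamma$. So $F_{u_*}$ is constant. This contradiction proves (15).

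Put $\beta=\alpha/(2C_0)$. If $|f|\le1+\beta\omega$, then (2) and (15) give
$$|\mathbb E_y[e^{itA}f(\theta_n)]|\le1-\alpha1_{\{\omega(y)\le4C_0\}}+\beta\omega(y)/e+\beta C_0\le\tau_1(1+\beta\omega(y))$$
for a fixed $\tau_1<1$. So this block operator is a strict contraction in the norm with weight $1+\beta\omega$.

Inserting the factor $\exp\big(\eta\sum_{k<n}(z_1\hat h+z_2q)(\theta_k)\big)$ changes its norm by at most $C|z|$. For small $|z|$ it remains a uniform strict contraction. Iterating over the $\lfloor m/n\rfloor$ complete blocks proves the lemma, since the incomplete block contributes a bounded factor. ∎

We now evaluate (10). It suffices to prove the expansion along sequences $\eta\to0$, $x=x_\eta$, for which $\lambda\to\lambda_*$ and $\operatorname{Var}_{\mathbb Q}Y\to\Gamma$, since every sequence has such a subsequence. Write $v=v(\lambda_*)$ and $v'=v'(\lambda_*)$.

### Step 1. A local limit theorem

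By (13) and Lemma 9, the covariance matrix of $(U/\sqrt T,Y)$ under $\mathbb Q$ converges. The limit has entries
$$\Gamma_{11}=v+\lambda_*v'+\lambda_*^2\Gamma/4>0,\qquad\Gamma_{12}=v'+\lambda_*\Gamma/2,\qquad\Gamma_{22}=\Gamma.$$
Put $\varsigma^2=\Gamma-\Gamma_{12}^2/\Gamma_{11}=(v\Gamma-v'^2)/\Gamma_{11}$.

Let $\psi$ be continuous and integrable, with compactly supported Fourier transform $\hat\psi$. For fixed $\zeta\in\mathbb R$,
$$\sqrt T\,\mathbb E_{\mathbb Q}[\psi(U)e^{i\zeta Y}]=\frac1{2\pi}\int\hat\psi(t/\sqrt T)\,\mathbb E_{\mathbb Q}e^{itU/\sqrt T+i\zeta Y}\,dt.$$
By Lemma 10 and $|\ell|\le C$, the region $|t|\ge\delta\sqrt T$ contributes $o(1)$.

On the remaining region, (8) and $\nabla^2K=O(T)$ bound the characteristic function by $\exp(-ct^2+C|\zeta|(|t|+|\zeta|))$. By Taylor expansion of $K$, it converges pointwise to the centred Gaussian one. So the expression tends to
$$(2\pi\Gamma_{11})^{-1/2}e^{-\varsigma^2\zeta^2/2}\int\psi.$$

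Apply this to $\psi(u)=e^{iau}\psi_0(u)$ for $a\in\mathbb R$, where $\psi_0(u)=u^{-2}(\sin^2u+\sin^2\sqrt2u)>0$. Lévy's continuity theorem, applied to the measures weighted by $\psi_0$, gives the vague convergence
$$\sqrt{2\pi\Gamma_{11}T}\ \operatorname{Law}_{\mathbb Q}(U,Y)\to du\otimes N(0,\varsigma^2).\tag{16}$$

As a function of $Y$, $\Delta$ converges locally uniformly to $Y^2/(8v)$. The boundary of the limiting region in $J_1$ is null for the limit measure. By (11) and the series in (12), the contribution to $\sqrt TJ_1$ from outside a large compact set is uniformly small. Hence, with $N$ standard normal,
$$\sqrt{2\pi\Gamma_{11}T}\,J_1\to\mathbb E\int_{-\lambda_*\varsigma^2N^2/(8v)}^0e^{-\lambda_*u}\,du.\tag{17}$$

### Step 2. The case $\lambda_*>0$

By (16) and (11), $\sqrt{2\pi\Gamma_{11}T}\,J_0\to1/\lambda_*$. Adding (17),
$$\sqrt{2\pi\Gamma_{11}T}\,(J_0+J_1)\to\frac1{\lambda_*}\Big(1-\frac{\lambda_*^2\varsigma^2}{4v}\Big)^{-1/2}.$$
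The quantity $\Gamma$ cancels, because
$$\Gamma_{11}\Big(1-\frac{\lambda_*^2\varsigma^2}{4v}\Big)=v\Big(1+\frac{\lambda_*v'}{2v}\Big)^2.$$
Also $I(x)\sim(\sqrt{2\pi}\,x)^{-1}$ and $x\sim\lambda_*\sqrt{vT}$. So (10) tends to
$$\frac{e^{\ell_0(\lambda_*)}}{1+\lambda_*v'/(2v)}=\Psi(\lambda_*\sqrt v).$$
Since $\sqrt\eta H(x)\to\lambda_*\sqrt v>0$, this is the assertion.

### Step 3. The case $\lambda_*=0$

Now $\epsilon:=(1+x)/\sqrt T\to0$, and (17) gives $J_1=o(T^{-1/2})$. Put
$$a_1=\frac{\ell_0'(0)}{\sqrt{vT}},\qquad a_3=\frac{v'}{2v^{3/2}\sqrt T}.$$
By (13) and Lemma 9,
$$\frac{\mathbb E_{\mathbb Q}U}s=a_1+o(T^{-1/2}),\qquad\frac{c_3(U)}{6s^3}=a_3+o(T^{-1/2}),\qquad\tilde x=x\big(1+a_3x+o(\epsilon)\big).$$

Compare the characteristic function of $(U-\mathbb E_{\mathbb Q}U)/s$ with $e^{-t^2/2}\big(1+c_3(U)(it)^3/(6s^3)\big)$. For $|t|\le\delta s$, (8) bounds the difference by $CT^{-1}(t^4+t^6)e^{-t^2/4}$. For $|t|\ge\delta s$, Lemma 10 bounds it by $Ce^{-cT}$.

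Apply (T4) with $R=T$, and then restore the mean. The distribution function of $U/s$ is uniformly within $o(T^{-1/2})$ of that of the signed density
$$\Phi'(u)\big[1+a_1u+a_3(u^3-3u)\big].$$
Integration by parts gives, with $H=H(x)$,
$$\int_0^\infty e^{-xu}u\,\Phi'(u)\,du=-I'(x)=(H-x)I(x),$$
$$\int_0^\infty e^{-xu}(u^3-3u)\Phi'(u)\,du=\big(x^2(H-x)-H\big)I(x).$$

Since $\sup_{u\ge0}|e^{-\tilde xu}-e^{-xu}|\to0$, replacing $\tilde x$ by $x$ in the two correction terms of $J_0$ costs $o(T^{-1/2})$. In the main term, Taylor's formula gives
$$I(\tilde x)=I(x)\big[1-a_3x^2(H-x)+o(\epsilon)\big].$$
The terms containing $x^2(H-x)$ cancel, leaving
$$(J_0+J_1)/I(x)=1+a_1(H-x)-a_3H+o(\epsilon).$$
Finally $e^{\ell(\lambda)}=1+a_1x+o(\epsilon)$ and $a_1-a_3=\kappa/\sqrt T$. So (10) equals
$$1+\kappa H/\sqrt T+o(\epsilon)=\Psi(\sqrt\eta H)+o(\epsilon).\qquad∎$$

## 7. Proof of Proposition 3

If $\varphi\in C^4$ has compact support, then $h=\mathcal A\varphi$ lies in $C_b^2$ and $\pi(h)=0$. By Dynkin's formula, the Poisson solution for $h$ equals $\varphi$ up to a constant. So we may specify examples through $\varphi$.

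**(a)** Here $\pi^\lambda(dy)\propto e^{-y^2-2\lambda\varphi(y)}dy$ and $\mathcal D\varphi=y\varphi'-\varphi''$. Since $\pi(y\varphi')=\frac12\pi(\varphi'')$,
$$\kappa\sqrt{v(0)}=-\frac14\pi(\varphi'')+\frac{\operatorname{Cov}_\pi(\varphi,\varphi'^2)}{\pi(\varphi'^2)}.$$
Take $\varphi(y)=-\frac12y^2\chi(y/R)$, where $\chi$ is a smooth compactly supported cutoff equal to $1$ near $0$. As $R\to\infty$, the right side tends to $\frac14-\frac12\ne0$. So $\kappa\neq0$ for large $R$.

**(b)** Take a compactly supported $\varphi\in C^4$ with $\varphi=0$ on $(-\infty,0]$ and $\varphi(y)=y^5$ on $[0,1]$. For $x\ge1$ consider
$$E=\{0<\theta_0<\sqrt\eta/x,\ \ \theta_k<0\text{ for }1\le k<m\}.$$
On $E$, only $k=0$ contributes to $S$ and $V$. Therefore
$$W=\sqrt\eta\,\frac{h(\theta_0)}{\varphi'(\theta_0)}=\sqrt\eta\Big(\frac2{\theta_0}-\theta_0\Big)\ge x.$$

We bound $\mathbb P(E)$ from below in three stages.

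1. Since $\pi_\eta=N(0,(2-\eta)^{-1})$, the condition on $\theta_0$ has probability at least $c\sqrt\eta/x$.
2. Given such a $\theta_0$, the event $\theta_1\in[-3,-1]$ has probability at least $e^{-C/\eta}$.
3. By (T2) and compactness, there is $p>0$ such that, for all small $\eta$ and all starting points in $[-3,-1]$, the chain stays negative for $n$ steps and ends in $[-3,-1]$ with probability at least $p$. At most $1+1/\eta$ such blocks are needed.

By the Markov property,
$$\mathbb P(W\ge x)\ge c\,\frac{\sqrt\eta}{x}\,e^{-C/\eta}.$$
If $x\sqrt\eta\to\infty$, the logarithm of the right side is $o(x^2)$. ∎
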